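\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

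\begin{document}

\title[The optimal range for uniqueness and exponential mixing]
{The optimal range for uniqueness and exponential mixing of equilibrium states of partially hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study attractors that fiber, with contracting fibers, over a covering map of degree $p$ of a $d$-dimensional manifold. At each point at most $q<p$ inverse branches are merely $L$-Lipschitz, and the others contract by a factor smaller than $\lambda_u<1$. Castro and Nascimento proved that the maximal entropy measure is unique, has exponential decay of correlations and satisfies the central limit theorem when $L$ is close to $1$. We prove this whenever $qL^{d-1}+(p-q)\lambda_u^{d-1}\le p$. For all values of $d$, $q/p$, $L$, $\lambda_u$ outside this range we construct a smooth attractor with two maximal entropy measures. For $d\ge2$ we also find the optimal bound on the oscillation of a H\"older potential for the same conclusions to hold. No transitivity is assumed.
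\end{abstract}

\maketitle

\section{Introduction}

For a mixing uniformly hyperbolic system, the theory of Sinai, Ruelle and Bowen assigns to each H\"older potential a single equilibrium state, which mixes exponentially fast. A much studied way of leaving that setting, proposed by Alves, Bonatti and Viana \cite{ABV00}, is to allow a region where expansion fails, provided the region carries only part of the degree and the failure is mild.

For non-invertible maps this program was carried out by Oliveira, Varandas and Viana \cite{OV08,VV10}, who obtained finitely many ergodic equilibrium states for potentials of small oscillation, and uniqueness for topologically exact maps. Castro and Varandas \cite{CV13} proved a spectral gap for potentials close to a constant in the H\"older norm. Castro and Nascimento \cite{CN17} then considered partially hyperbolic attractors semiconjugate to these maps. They showed that the maximal entropy measure is unique, has exponential decay of correlations and satisfies the central limit theorem. Kloeckner \cite{Kl18} gave a general lifting procedure which extends their results to potentials of small H\"older norm. See also \cite{BBCS24,BL26} for recent work on these classes.

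The theorems of \cite{VV10,CV13,CN17} ask the Lipschitz constant $L$ of the inverse branches in the bad region to be close to $1$. Our purpose is to find out how large $L$ and the potential may really be. Let the base map have degree $p$ and act in dimension $d\ge 2$. Suppose that at most $q$ inverse branches are bad at any point, and that the others have Lipschitz constant smaller than $\lambda_u<1$. We show that a H\"older potential $\phi$ has a unique, exponentially mixing, equilibrium state as soon as
\[
e^{\sup\phi-\inf\phi}\,\big(qL^s+(p-q)\lambda_u^s\big)\le p\qquad\text{for some } s\ge d-1,
\]
whatever its H\"older constant. We also show that, for $L>1$, no weaker condition on $d$, $q/p$, $L$, $\lambda_u$ and the oscillation of $\phi$ implies uniqueness. For instance, if $d=2$, $p=100$, $q=1$, $\lambda_u=1/2$ and $\phi=0$, one may take $L=50.5$. The hypotheses of \cite{VV10} include $qL^d<p$, together with a further smallness condition on $L$.

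There is also a qualitative theory. Ramos and Viana \cite{RV17} and Pinheiro and Varandas \cite{PV22} proved finiteness or uniqueness of expanding equilibrium states. A spectral gap was obtained by Afonso, Siqueira and Ramos \cite{ASR19} for hyperbolic potentials of small variation, and by Bomfim and Carneiro \cite{BC25} for expanding potentials of positively expansive local diffeomorphisms, using the estimates of Campbell and Latushkin \cite{CL97}. For smooth systems, exponential mixing follows from the strong positive recurrence of Buzzi, Crovisier and Sarig \cite{BCS25}, which Delplanque and Li \cite{DL26} adapted to $C^\infty$ maps of large entropy. Here we prove a criterion of this kind for Lipschitz coverings. It needs no expansiveness, transitivity or smallness of the potential.

The exponent $d-1$ comes from an inequality between metric entropy and Ruelle's folding entropy \cite{Ru96}. For smooth maps it follows from the inequalities of Ruelle and Liu \cite{Ru78,Liu03,LW18}. In the Lipschitz category there is no derivative, and the usual covering argument gives only the exponent $d$. We gain one dimension by showing that typical orbit segments are shadowed by backward orbits of a fixed hypersurface. The counterexamples are compositions of a linear expanding map with shears, a device used for another purpose by Andersson, Carrasco and Saghin \cite{ACS22}.

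The text is arranged as follows. Section \ref{s.context} contains the setting, the statements and some examples. Section \ref{s.reduction} reduces the problem to the base map, and Section \ref{s.entropy} proves the entropy inequality. Sections \ref{s.operator} to \ref{s.clt} treat the transfer operator and the statistical properties. Uniqueness is proved in Section \ref{s.unique} and optimality in Section \ref{s.optimal}.

\section{Context and statement of the main results}\label{s.context}

{\bf The base map.}
Let $N$ be a closed connected Riemannian manifold of dimension $d\ge1$. Let $g:N\to N$ be a Lipschitz local homeomorphism with Lipschitz inverse branches. It is a covering map, and $p$ denotes the number of preimages of a point. Let $L_n(x)$ be the infimum of $\Lip\big((g^n|_U)^{-1}\big)$ over the neighborhoods $U$ of $x$ on which $g^n$ is injective. The function $\log L_n$ is bounded and upper semicontinuous, and $L_{n+m}\le L_n\cdot L_m\circ g^n$. Compactness gives the following fact.
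\begin{itemize}
\item[($*$)] If $\ell>L_n$ is continuous, there is $\delta>0$ such that, for every $x$, the branch of $g^{-n}$ sending $g^nx$ to $x$ is defined and $\ell(x)$-Lipschitz on $B(g^nx,\delta)$.
\end{itemize}
For a $g$-invariant probability $\nu$ set
\[
\chi(\nu)=\lim_{n\to\infty}\frac1n\int\log L_n\,d\nu=\inf_{n}\frac1n\int\log L_n\,d\nu .
\]
An ergodic $\nu$ is \emph{expanding} if $\chi(\nu)<0$. When $g$ is $C^1$, we have $L_n(x)=\|Dg^n(x)^{-1}\|$, and $-\chi(\nu)$ is the smallest Lyapunov exponent.

The next two conditions involve an open set $\Omega\subset N$ and constants $0<\lambda_u<1\le L$. They are assumed only where stated.
\begin{itemize}
\item[(H1)] $L_1\le L$ on $\Omega$, and $L_1<\lambda_u$ outside $\Omega$.
\item[(H2)] $\Omega$ is covered by $q<p$ sets on each of which $g$ is injective.
\end{itemize}
These are the conditions of \cite{CN17}, without the requirement that $L$ be close to $1$.

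\medskip
{\bf The attractor.}
Let $f:\Lambda\to\Lambda$ be a Lipschitz homeomorphism of a compact metric space, and let $\Pi:\Lambda\to N$ be a continuous surjection with $\Pi\circ f=g\circ\Pi$. Write $\Lambda_y=\Pi^{-1}(y)$. We always assume that there are $C>0$, $\lambda_s\in(0,1)$ and $\beta\in(0,1]$ with
\begin{equation}\label{e.fibers}
\diam f^n(\Lambda_y)\le C\lambda_s^n,\qquad \dist(x,\Lambda_{y'})\le C\dist(y,y')^\beta
\end{equation}
for all $n\ge0$, $y,y'\in N$ and $x\in\Lambda_y$. An ergodic measure $\mu$ of $f$ is called expanding if $\Pi_*\mu$ is.

This contains the first setting of \cite{CN17}, that of their Theorems A, B and C. Indeed, their inequality on holonomies gives \eqref{e.fibers} with $\beta=1$ and makes $\Pi$, and hence $g$, Lipschitz. We do not treat their second setting, which is based on Markov partitions.

\subsection{Statement of the main results}

Write $S_n\varphi$ for Birkhoff sums, $|\cdot|_\alpha$ for the H\"older constant and $\|\cdot\|_\alpha=\|\cdot\|_\infty+|\cdot|_\alpha$. The pressure $P(\phi)$ is the supremum of $h_\mu(f)+\int\phi\,d\mu$ over invariant probabilities, and an \emph{equilibrium state} is a measure attaining it. We say that $(f,\mu)$ has \emph{exponential decay of correlations} if for each $\alpha\in(0,1]$ there are $C>0$ and $\theta<1$ such that
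\[
\Big|\int(\varphi\circ f^n)\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le C\theta^n\|\varphi\|_\alpha\|\psi\|_\alpha
\]
for all $n\ge1$ and $\varphi,\psi\in C^\alpha$. It satisfies the \emph{central limit theorem} if the following holds for each real H\"older $\varphi$ of mean zero. The limit $\sigma_\varphi^2=\lim\frac1n\int(S_n\varphi)^2d\mu$ exists, $S_n\varphi/\sqrt n$ converges in law to the centered normal distribution of variance $\sigma_\varphi^2$, and $\sigma_\varphi=0$ exactly when $\varphi=u\circ f-u$ with $u\in L^2(\mu)$.

\begin{maintheorem}\label{t.A}{\bf (Uniqueness and Statistical Properties.)}
Assume {\rm(H1)} and {\rm(H2)}. Let $\phi:\Lambda\to\R$ be a H\"older potential such that
\begin{equation}\label{e.main}
e^{\sup\phi-\inf\phi}\,\big(qL^s+(p-q)\lambda_u^s\big)\le p\qquad\text{for some real } s\ge\max\{1,d-1\}.
\end{equation}
Then $f$ has a unique equilibrium state for $\phi$. It has exponential decay of correlations and satisfies the central limit theorem.
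\end{maintheorem}

\begin{corollary}\label{c.mme}{\bf (Maximal Entropy Measure.)}
Assume {\rm(H1)}, {\rm(H2)} and
\[
qL^{d-1}+(p-q)\lambda_u^{d-1}\le p,
\]
which is no restriction if $d=1$. Then $\htop(f)=\log p$ and $f$ has a unique maximal entropy measure. It has exponential decay of correlations and satisfies the central limit theorem.
\end{corollary}

Condition \eqref{e.main} depends on $p$ and $q$ only through $q/p$. It is optimal for every value of this ratio.

\begin{maintheorem}\label{t.B}{\bf (Optimality.)}
Let $d\ge2$, $0<\lambda_u<1<L$, $\omega\ge0$, and let $\tau\in(0,1)$ be rational. Suppose that
\[
e^{\omega}\big(\tau L^s+(1-\tau)\lambda_u^s\big)>1\qquad\text{for all } s\ge d-1 .
\]
Then there are a $C^\infty$ local diffeomorphism $g$ of $\T^d$ satisfying {\rm(H1)} and {\rm(H2)} with $q/p=\tau$, a $C^\infty$ partially hyperbolic attractor over $g$, and a Lipschitz potential with $\sup\phi-\inf\phi\le\omega$ that has at least two equilibrium states. If $\tau L^{d-1}+(1-\tau)\lambda_u^{d-1}>1$, one can take $\phi=0$.
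\end{maintheorem}

In particular, no $L>1$ is close enough to $1$ in all dimensions. The maps in Theorem \ref{t.B} have large degree. For a prescribed pair $(p,q)$ we prove optimality only in the case of Example \ref{x.surface}.

Theorem \ref{t.A} rests on two results that do not involve (H1) and (H2). Recall that $g$ is topologically exact if every nonempty open set has an iterate equal to $N$.

\begin{maintheorem}\label{t.C}{\bf (Expanding Equilibrium States.)}
Let $\phi:\Lambda\to\R$ be any H\"older potential. Suppose that it has an equilibrium state and that all its ergodic equilibrium states are expanding. Then it has finitely many ergodic equilibrium states. Each satisfies the central limit theorem and has the form $\frac1k\sum_{i<k}f^i_*\mu_0$, where $\mu_0$ is $f^k$-invariant and $(f^k,\mu_0)$ has exponential decay of correlations. If $g$ is topologically exact, the equilibrium state is unique and $k=1$.
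\end{maintheorem}

Let $\cB$ be the Borel $\sigma$-algebra of $N$. The \emph{folding entropy} of $\nu$ is $F(\nu)=H_\nu(\cB\,|\,g^{-1}\cB)$.

\begin{maintheorem}\label{t.D}{\bf (Entropy Inequality.)}
Every ergodic $g$-invariant probability satisfies
\[
F(\nu)\le h_\nu(g)\le F(\nu)+(d-1)\max\{\chi(\nu),0\}.
\]
\end{maintheorem}

Taking $p=1$ and passing to the inverse, we see that a bi-Lipschitz homeomorphism $g$ of $N$ satisfies $\htop(g)\le(d-1)\log\Lip(g)$. The classical bound has $d$ in place of $d-1$.

\subsection{Some Examples}

\begin{example}[Solenoids]\label{x.solenoid}
Let $g$ be a $C^\infty$ local diffeomorphism, $D$ the closed unit ball of a Euclidean space, and $\iota:N\to\frac12D$ a smooth embedding. For small $\lambda_s$, the map
\[
f(x,v)=(g(x),\lambda_sv+\iota(x))
\]
is a diffeomorphism of $N\times D$ onto its image, with partially hyperbolic attractor $\Lambda=\bigcap_n f^n(N\times D)$. The fiber $\Lambda_x$ is made of the sums $\sum_{j\ge0}\lambda_s^j\iota(x_{-j-1})$ over the backward orbits $(x_{-j})$ of $x$. If $\lambda_s\max L_1<1$, lifting a geodesic from $x$ to $x'$ along these orbits gives holonomies and proves \eqref{e.fibers} with $\beta=1$.
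\end{example}

\begin{example}[Prescribed degree on the two-torus]\label{x.surface}
Let $1\le q<p$, $1/p<\lambda_u<1$ and $qL+(p-q)\lambda_u>p$. We exhibit two maximal entropy measures, by a mechanism familiar from \cite{RRTU12}. Decreasing $L$, we may also assume $L^q\lambda_u^{p-q}<1$. Choose an orientation preserving circle diffeomorphism $\psi$ with $\psi'<L$ everywhere and $\psi'<\lambda_u$ outside an open arc $I$ of length less than $q/p$. Put
\[
g(x,y)=(px,\ \psi^{-1}(y)-x),\qquad \Omega=\T\times\psi(I).
\]
Then (H1) holds for the metric $dx^2+\eps^2dy^2$ with $\eps$ small. Condition (H2) holds because $g$ is injective on $\T\times\psi(I')$ for each open arc $I'$ of length $1/p$. By Bowen's inequality \cite{Bow71}, $\htop(g)=\log p$.

Lemma \ref{l.var} below gives an invariant $\nu$ with $F(\nu)=\log p$. It has maximal entropy and gives equal weights to all preimages. So $\nu(\Omega)\le q/p$, and its exponent along the vertical circles is positive. On the other hand, any Ces\`aro limit of the forward images of Lebesgue measure projects to Lebesgue measure in $x$, so it has maximal entropy too. Its vertical exponent is nonpositive by Jensen's inequality, since $\int\partial_y(g^n)_2\,dy=1$.
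\end{example}

\begin{example}
For $g(x,y)=(2x,y+\vartheta)$ with $\vartheta$ irrational, every invariant measure has $\chi=0$, and no iterate of $g$ has a mixing invariant measure. Thus $\chi<0$ cannot be weakened to $\chi\le0$ in Theorem \ref{t.C}.
\end{example}

\section{Reduction to the Base Map}\label{s.reduction}

The diameters of $f^n(\Lambda_y)$ tend to zero uniformly. Hence $\Pi_*$ is a bijection between the invariant probabilities of $f$ and those of $g$, and it preserves ergodicity and entropy \cite[Theorem A]{Kl18}. The next lemma is a version of the classical argument of Sinai and Bowen; compare \cite{Kl18}. Everything in this section applies also to $f^k$ and $g^k$. We use the elementary inequality
\begin{equation}\label{e.interp}
|v|_{t\gamma}\le|v|_\gamma^t\,(2\|v\|_\infty)^{1-t},\qquad 0<t<1.
\end{equation}

\begin{lemma}\label{l.reduction}
Every real H\"older function on $\Lambda$ can be written as $\varphi=\bar\varphi\circ\Pi+u-u\circ f$, with $\bar\varphi$ H\"older on $N$ and $u$ continuous. If $\mu$ is $f$-invariant and $(g,\Pi_*\mu)$ has exponential decay of correlations, then so does $(f,\mu)$.
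\end{lemma}

\begin{proof}
Let $\|\varphi\|_\alpha\le1$. Put $\varphi_m(y)=\min_{\Lambda_y}\varphi\circ f^m$ and $e_m=\varphi\circ f^m-\varphi_m\circ\Pi$. With $B=\max\{1,\Lip f\}$, condition \eqref{e.fibers} gives
\[
\|e_m\|_\infty\le C\lambda_s^{\alpha m},\qquad\|\varphi_m\|_{\alpha\beta}\le CB^m .
\]
The function $D_m=\varphi_{m+1}-\varphi_m\circ g$ satisfies $D_m\circ\Pi=e_m\circ f-e_{m+1}$. So $\|D_m\|_\infty\le C\lambda_s^{\alpha m}$ and $|D_m|_{\alpha\beta}\le CB^m$. By \eqref{e.interp}, $\sum D_m$ converges in $C^{t\alpha\beta}$ for small $t$. Take $\bar\varphi=\varphi_0+\sum D_m$ and $u=\sum e_m$.

Now let $\|\psi\|_\alpha\le1$ as well. Composing $\varphi$ and $\psi$ with $f^m$ does not change their correlation at time $n$. Hence it differs by at most $C\lambda_s^{\alpha m}$ from the correlation of $\varphi_m$ and $\psi_m$ under $g$, which is at most $C\theta^nB^{2m}$. Choose $m=\lfloor\eps n\rfloor$ with $\theta B^{2\eps}<1$.
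\end{proof}

In particular, $\Pi_*$ identifies the equilibrium states of $(f,\phi)$ with those of $(g,\bar\phi)$.

\section{Folding Entropy and the Entropy Inequality}\label{s.entropy}

Let $\nu$ be a probability on $N$, not necessarily invariant. Let $J_\nu(y)$ be the conditional probability of $y$ in the fiber $g^{-1}(gy)$, so that
\[
\int\psi\,d\nu=\int\sum_{gy=x}J_\nu(y)\psi(y)\,dg_*\nu(x),\qquad F(\nu)=-\int\log J_\nu\,d\nu\in[0,\log p].
\]
A \emph{weight} is a measurable $J\ge0$ whose sum over each fiber of $g$ is at most $1$. Strict concavity of the logarithm gives, for every weight,
\begin{equation}\label{e.gibbs}
F(\nu)\le-\int\log J\,d\nu,
\end{equation}
with equality only if $J=J_\nu$ on $g_*\nu$-almost every fiber. Taking $J$ to be a constant multiple of $e^u$, with $u$ bounded and measurable, we get
\begin{equation}\label{e.Fbound}
F(\nu)+\int u\,d\nu\le\log\sup_x\sum_{gy=x}e^{u(y)} .
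\end{equation}

The infimum of the right side of \eqref{e.gibbs} over continuous positive weights is $F(\nu)$. To see this, approximate $(1-\eps)J_\nu+\eps/p$ on almost every fiber by continuous functions with values in $[\eps/p,1]$, divide by their fiber sums, and let $\eps\to0$. Therefore $F$ is concave and upper semicontinuous on the space of all probabilities. By the chain rule, the folding entropy of $\nu$ for $g^n$ is $\sum_{j<n}F(g^j_*\nu)$.

For continuous $u$, define
\[
\cL_u\psi(x)=\sum_{gy=x}e^{u(y)}\psi(y),\qquad A(u)=\max\Big\{F(\nu)+\int u\,d\nu:\ \nu\text{ is $g$-invariant}\Big\}.
\]
The following formula is known (see \cite{LS91}); we include the short proof.

\begin{lemma}\label{l.var}
$A(u)=\lim\frac1n\log\|\cL_u^n1\|_\infty$. In particular $A(0)=\log p$.
\end{lemma}

\begin{proof}
Applying \eqref{e.Fbound} to $g^n$ and $S_nu$ gives the inequality $\le$. Conversely, let $\cL_u^n1$ attain its maximum at $x_n$. Let $m_n$ be the probability on $g^{-n}(x_n)$ proportional to $e^{S_nu}$, and let $\nu_n=\frac1n\sum_{j<n}g^j_*m_n$. The Shannon entropy of $m_n$ is its folding entropy for $g^n$. So, by concavity,
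\[
\log\|\cL_u^n1\|_\infty=\sum_{j<n}F(g^j_*m_n)+\int S_nu\,dm_n\le n\Big(F(\nu_n)+\int u\,d\nu_n\Big).
\]
Any limit point of $(\nu_n)$ is invariant, and upper semicontinuity concludes the proof.
\end{proof}

The main step towards Theorem \ref{t.D} is the next proposition. We write $B_n(x,\eta)$ for the set of $y$ with $\dist(g^jx,g^jy)<\eta$ for $0\le j<n$.

\begin{proposition}\label{p.entropy}
Let $\nu$ be ergodic, $\ell>L_1$ continuous, and $J$ a continuous positive weight. If $a>\max\{0,\int\log\ell\,d\nu\}$ and $b>-\int\log J\,d\nu$, then $h_\nu(g)\le b+(d-1)a$.
\end{proposition}

\begin{proof}
Suppose that $h_\nu(g)>h'>b+(d-1)a$, and note that $h'>0$. Fix $\eps>0$ such that the hypotheses still hold for $a-3\eps$ and $b-3\eps$.

\emph{Choice of scale.} Take $\eta\in(0,1)$ so small that:
\begin{enumerate}
\item the branch $g_x^{-1}$ sending $gx$ to $x$ is defined and $\ell(x)$-Lipschitz on $B(gx,2\eta)$, and $g_x^{-1}(gy)=y$ whenever $y\in B_2(x,2\eta)$;
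\item $|\log J(x)-\log J(y)|\le\eps$ whenever $\dist(x,y)<2\eta$;
\item there are $n_0$ and $E\subset\supp\nu$ with $\nu(E)>9/10$ such that $\nu(B_n(x,4\eta))\le e^{-nh'}$ for $x\in E$ and $n\ge n_0$.
\end{enumerate}
Item (1) comes from $(*)$. Item (3) comes from the Brin--Katok formula \cite{BK83}, which says that $\lim_{\eta\to0}\liminf_n-\frac1n\log\nu(B_n(x,\eta))=h_\nu(g)$ almost everywhere.

\emph{A family of reference orbits.} Put $\Gamma=\max\{1,\Lip g\}$. Cover $N$ by finitely many small open geodesic balls of diameter less than $\eta/\Gamma$, and let $Y$ be the union of their boundary spheres. A connected set disjoint from $Y$ lies in one of the balls. Choose an $e^{-an}$-dense subset $Y_n$ of $Y$ with at most $Ce^{(d-1)an}$ points, and set
\[
W_n=\{w\in g^{-n}(Y_n):\ S_n\log J(w)\ge-bn\}.
\]
Since $e^{S_n\log J}$ has sum at most $1$ on each fiber of $g^n$,
\begin{equation}\label{e.Wn}
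\#W_n\le Ce^{(b+(d-1)a)n}.
\end{equation}

\emph{Typical orbits.} Lift $\nu$ to the shift-invariant measure $\hat\nu$ on two-sided orbits $(x_j)_{j\in\Z}$. By Birkhoff's theorem in both time directions, there are $C_0\ge0$ and a set $G$ with $\hat\nu(G)>9/10$ on which
\[
\Big|\sum_{j=u}^{v-1}\psi(x_j)-(v-u)\int\psi\,d\nu\Big|\le C_0+\eps(|u|+|v|)
\]
for all integers $u\le v$ and $\psi\in\{\log\ell,\log J\}$. Hence, if $m,i\ge0$, $n=m+i$ and $-m\le u\le v\le i$,
\begin{equation}\label{e.typical}
\prod_{j=u}^{v-1}\ell(x_j)\le e^{(a-\eps)n+C_0},\qquad \sum_{j=-m}^{i-1}\log J(x_j)\ge-(b-2\eps)n-C_0 .
\end{equation}
Let $m\ge n_0$ satisfy $e^{C_0-\eps m}<\eta$. The orbits in $G$ with $x_0\in E$ and $x_{-m}\in E$ form a set of measure at least $7/10$. We claim that for each of them
\begin{equation}\label{e.claim}
x_{-m}\in B_n(w,2\eta)\quad\text{for some } n\ge m\text{ and } w\in W_n .
\end{equation}

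The ball $Q=B(x_0,e^{-am})$ is connected and has positive measure. If no forward iterate of $Q$ met $Y$, then $Q\subset B_n(x_0,\eta)$ for all $n$, contradicting (3). Let $i\ge0$ be the first time that $g^iQ$ meets $Y$, and put $n=m+i$. Choose $y_0\in Q$ with $g^iy_0\in Y$, and write $y_j=g^jy_0$. For $0\le j<i$ the set $g^jQ$ has diameter less than $\eta/\Gamma$. So $\dist(x_j,y_j)<\eta$ for $0\le j\le i$.

For $-m\le j<0$ define $y_j=g_{x_j}^{-1}(y_{j+1})$. By induction, using (1) and \eqref{e.typical} with $i=0$,
\[
\dist(x_j,y_j)\le e^{-am}e^{(a-\eps)m+C_0}<\eta .
\]
By (1), the relation $y_j=g_{x_j}^{-1}(y_{j+1})$ holds for all $-m\le j<i$.

Now choose $z_i\in Y_n$ with $\dist(z_i,y_i)\le e^{-an}$, and define $z_j=g_{x_j}^{-1}(z_{j+1})$ for $-m\le j<i$. The same induction shows that these points are well defined and that
\[
\dist(z_j,y_j)\le e^{-an}e^{(a-\eps)n+C_0}<\eta .
\]
Thus $\dist(z_j,x_j)<2\eta$ for $-m\le j\le i$. By (2) and \eqref{e.typical},
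\[
S_n\log J(z_{-m})\ge-(b-\eps)n-C_0\ge-bn .
\]
So $w=z_{-m}$ belongs to $W_n$, which proves \eqref{e.claim}.

\emph{Conclusion.} By (3), a set $B_n(w,2\eta)$ that meets $E$ has measure at most $e^{-nh'}$. The point $x_{-m}$ has law $\nu$, so \eqref{e.Wn} and \eqref{e.claim} give
\[
\frac7{10}\le\sum_{n\ge m}Ce^{(b+(d-1)a-h')n}.
\]
This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.D}]
If $\xi$ is a finite Borel partition into sets on which $g$ is injective, then
\[
F(\nu)=H_\nu(\xi\,|\,g^{-1}\cB)\le H_\nu\Big(\xi\,\Big|\bigvee_{j\ge1}g^{-j}\xi\Big)\le h_\nu(g).
\]
For the upper bound, let $\ell$ decrease to $L_1$ in Proposition \ref{p.entropy} and take the infimum over $J$. This gives $h_\nu(g)\le F(\nu)+(d-1)\int\log^+L_1\,d\nu$. Apply this to $g^n$ and to each of the finitely many $g^n$-ergodic components of $\nu$. Entropy is affine and folding entropy is concave, so
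\[
nh_\nu(g)\le nF(\nu)+(d-1)\int\log^+L_n\,d\nu .
\]
By Kingman's theorem, $\frac1n\log L_n\to\chi(\nu)$ almost everywhere, and the convergence is bounded. Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{The Ruelle--Perron--Frobenius Operator}\label{s.operator}

From here until Lemma \ref{l.unique}, $\phi$ is a H\"older potential on $N$ which has an equilibrium state for $g$, and all of whose ergodic equilibrium states are expanding.

Almost all ergodic components of an equilibrium state are equilibrium states. By Theorem \ref{t.D} they satisfy $h_\nu(g)=F(\nu)$. The inequality $F(\nu)\le h_\nu(g)$ was proved above without using ergodicity. Hence $P(\phi)=A(\phi)$. Let $\cE$ be the compact set of invariant measures attaining $A(\phi)$. Its elements are equilibrium states, so $\chi<0$ on $\cE$ by ergodic decomposition. Put $\cL=e^{-P(\phi)}\cL_\phi$.

\begin{proposition}\label{p.qc}
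There is $\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$, the operator $\cL$ on $C^\alpha(N)$ has spectral radius $1$ and essential spectral radius less than $1$.
\end{proposition}

\begin{proof}
The sets $\{\nu:\int\log L_{2^j}\,d\nu<0\}$ of invariant measures are open, increase with $j$, and cover $\cE$. So there is $m$ with $\int\log L_m\,d\nu<0$ on $\cE$. Apply the same argument to continuous functions decreasing to $\frac1m\log L_m$. We obtain a continuous $b\ge\frac1m\log L_m$ with $\int b\,d\nu<0$ on $\cE$. Cutting an orbit into blocks of length $m$, and averaging over the $m$ possible positions of the first cut, gives
\begin{equation}\label{e.Ln}
\log L_n<S_nb+C\qquad\text{for all } n .
\end{equation}

On the compact set of invariant measures with $\int b\,d\nu\ge0$, the quantity $F(\nu)+\int\phi\,d\nu$ is bounded away from $A(\phi)$. So, for small $\alpha>0$, every invariant $\nu$ satisfies $F(\nu)+\int(\phi+\alpha b)\,d\nu<A(\phi)$. As the maximum is attained, $A(\phi+\alpha b)<A(\phi)$. We also take $\alpha$ smaller than the H\"older exponent of $\phi$.

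Fix $n$. By $(*)$ and \eqref{e.Ln}, if $\dist(x,x')$ is less than some $\delta_n>0$, the points $y\in g^{-n}(x)$ and $y'\in g^{-n}(x')$ can be paired so that $\dist(y,y')\le e^{S_nb(y)+C}\dist(x,x')$. The variation of $e^{S_n\phi}$, and the pairs with $\dist(x,x')\ge\delta_n$, contribute only a multiple of $\|\psi\|_\infty$ to $|\cL_\phi^n\psi|_\alpha$. Thus
\[
\|\cL_\phi^n\psi\|_\alpha\le e^{C}\,\|\cL^n_{\phi+\alpha b}1\|_\infty\,\|\psi\|_\alpha+C_n\|\psi\|_\infty .
\]
The unit ball of $C^\alpha$ is compact for the uniform norm. Hennion's theorem \cite{He93} then bounds the essential spectral radius by the lower limit of the $n$-th root of the coefficient of $\|\psi\|_\alpha$. By Lemma \ref{l.var}, this is $e^{A(\phi+\alpha b)}<e^{A(\phi)}$.

Spectral values of larger modulus are eigenvalues with continuous eigenfunctions, so their modulus is at most $e^{A(\phi)}$. Finally $\|\cL_\phi^n1\|_\alpha\ge\|\cL_\phi^n1\|_\infty$, so the spectral radius of $\cL_\phi$ is exactly $e^{A(\phi)}$.
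\end{proof}

\section{Finiteness and Exponential Decay of Correlations}\label{s.decay}

Without transitivity, eigenfunctions of $\cL$ may vanish and Jordan blocks are not excluded. We deal with both by stratifying $N$. Fix any $0<\alpha\le\alpha_0/2$.

By Proposition \ref{p.qc}, near $z=1$ there is an expansion in $C^{2\alpha}(N)$,
\[
R(z):=(z-\cL)^{-1}1=\sum_{j=0}^{j_0}(z-1)^{-j}\rho_j+O(z-1).
\]
For real $z>1$ we have $R(z)=\sum_{n\ge0}z^{-n-1}\cL^n1\ge1/z$ and $\cL R(z)=zR(z)-1$. Let $X_j$ be the closed set where $\rho_i=0$ for all $i>j$, and let $X_{-1}=\emptyset$. Equivalently, $X_j$ is the set where $(z-1)^jR(z)$ stays bounded as $z\downarrow1$. Since $\cL R(z)\le zR(z)$, it follows that $g^{-1}X_j\subset X_j$. Letting $z\downarrow 1$, we find that on $X_j$
\[
\rho_j\ge0\ \text{ and }\ \cL\rho_j=\rho_j\quad\text{if } j\ge1,\qquad\quad \rho_0\ge1\ \text{ and }\ \cL\rho_0=\rho_0-1\quad\text{if } j=0 .
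\]
The sets $V_j=X_j\setminus X_{j-1}=\{x\in X_j:\rho_j(x)>0\}$ form a partition of $N$.

Let $\nu$ be an ergodic equilibrium state. Each $X_j$ has measure $0$ or $1$, so $\nu(V_j)=1$ for exactly one $j$, which we call the \emph{index} of $\nu$. Write $X$, $V$, $\rho$ for $X_j$, $V_j$, $\rho_j$. Let $\cP$ be the adjoint in $L^2(\nu)$ of $\psi\mapsto\psi\circ g$.

\begin{lemma}\label{l.jac}
The index is at least $1$, and $\cP^n\psi=\cL^n(\rho\psi)/\rho$ almost everywhere for bounded $\psi$.
\end{lemma}

\begin{proof}
Define a weight by $J(y)=e^{\phi(y)-P(\phi)}\rho(y)/\rho(gy)$ if $gy\in V$, and $J(y)=0$ otherwise. Since $J\le1$, the function $v=\log\rho-\log\rho\circ g$ is bounded above almost everywhere. Put $u_M=\max\{\log\rho,-M\}$. The functions $u_M-u_M\circ g$ have integral zero, are at most $\max\{v,0\}$, and tend to $v$. By Fatou's lemma, $\int v\,d\nu\ge0$. Therefore
\[
-\int\log J\,d\nu\le P(\phi)-\int\phi\,d\nu=F(\nu).
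\]
So equality holds in \eqref{e.gibbs}, and $J=J_\nu$ on almost every fiber. In particular the fiber sums of $J$ equal $1$, which excludes $j=0$. The formula follows from $\cP\psi(x)=\sum_{gy=x}J_\nu(y)\psi(y)$.
\end{proof}

From now on $\cP^n\psi$ is defined at every point of $V$ by this formula. Let $\Sigma$ be the finite set of eigenvalues of modulus $1$ of $\cL$ on $C^\alpha(N)$. Let $E_\zeta$, $\zeta\in\Sigma$, be the spectral projections, which have finite rank. There is $\theta\in(0,1)$ such that
\[
\cL^nu(x)=\sum_{\zeta\in\Sigma}\zeta^nQ_{\zeta,x}(n)+O(\theta^n\|u\|_\alpha),
\]
where $Q_{\zeta,x}$ is a polynomial with constant term $E_\zeta u(x)$.

Suppose that $u\in C^\alpha(N)$ satisfies $|u|\le M\rho$ on $X$. Then $|\cL^nu|\le M\rho$ on $X$ for all $n$. A sum of the above form can be bounded only if all the polynomials are constant. Hence, on $X$,
\begin{equation}\label{e.spectral}
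\Big|\cL^nu-\sum_{\zeta\in\Sigma}\zeta^nE_\zeta u\Big|\le C\theta^n\|u\|_\alpha,\qquad E_\zeta u=\lim_{n\to\infty}\frac1n\sum_{i<n}\zeta^{-i}\cL^iu .
\end{equation}
In particular $|E_\zeta u|\le M\rho$ and $\cL E_\zeta u=\zeta E_\zeta u$ on $X$. By Lemma \ref{l.jac} and the mean ergodic theorem, $E_1u=\rho\int(u/\rho)\,d\nu$ almost everywhere. By continuity this holds on $\supp\nu$. Fixing $x_\nu\in V\cap\supp\nu$, we get
\begin{equation}\label{e.mean}
\int\frac u\rho\,d\nu=\frac{E_1u(x_\nu)}{\rho(x_\nu)} .
\end{equation}

\begin{proposition}\label{p.finite}
There are finitely many ergodic equilibrium states.
\end{proposition}

\begin{proof}
By \eqref{e.mean}, those of index $j$ vanish on the kernel of the finite rank operator $\psi\mapsto E_1(\rho_j\psi)$ on $C^\alpha(N)$. So they span a finite dimensional space. Distinct ergodic measures are linearly independent, and there are finitely many indices.
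\end{proof}

For $\psi\in C^\alpha(N)$ put $\psi_\zeta=E_\zeta(\rho\psi)/\rho$ on $V$. Then $|\psi_\zeta|\le\|\psi\|_\infty$ and $\cP\psi_\zeta=\zeta\psi_\zeta$.

\begin{lemma}\label{l.L1}
The remainder $r_n=\cP^n\psi-\sum_\zeta\zeta^n\psi_\zeta$ satisfies $|r_n|\le C\|\psi\|_\infty$ and $\|r_n\|_{L^1(\nu)}\le C\theta^{n/4}\|\psi\|_\alpha$.
\end{lemma}

\begin{proof}
The first bound is clear. For $0<t\le1$ let $u_t=\min\{|\rho|,t\}$. Since $\rho\in C^{2\alpha}$, inequality \eqref{e.interp} gives $\|u_t\|_\alpha\le Ct^{1/2}$. By \eqref{e.mean},
\[
\nu(\rho\le t)\le\int\frac{u_t}{\rho}\,d\nu\le Ct^{1/2}.
\]
Where $\rho>t$, \eqref{e.spectral} gives $|r_n|\le C\theta^nt^{-1}\|\psi\|_\alpha$. Take $t=\theta^{n/2}$.
\end{proof}

\begin{proposition}\label{p.decay}
The eigenvalues of $(g,\nu)$ are the $k$-th roots of unity, for some $k\ge1$. If $\nu_0$ is an ergodic component of $\nu$ for $g^k$, then $\nu=\frac1k\sum_{i<k}g^i_*\nu_0$ and $(g^k,\nu_0)$ has exponential decay of correlations.
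\end{proposition}

\begin{proof}
Let $v\circ g=\zeta v$ with $|v|=1$. Choose $\psi\in C^\alpha$ with $\int\psi v\,d\nu\ne0$. Then $\int(\cP^n\psi)v\,d\nu=\zeta^n\int\psi v\,d\nu$, and Lemma \ref{l.L1} forces $\zeta\in\Sigma$. So the eigenvalues of the ergodic system $(g,\nu)$ form a finite group, of some order $k$.

Composition with $g$ is an isometry of $L^2(\nu)$, so $\cP\psi_\zeta=\zeta\psi_\zeta$ implies $\psi_\zeta\circ g=\bar\zeta\psi_\zeta$. Hence $\psi_\zeta=0$ almost everywhere unless $\zeta^k=1$, and $\psi_*=\sum_\zeta\psi_\zeta$ is $g^k$-invariant.

By ergodicity, $\nu=\frac1k\sum_{i<k}g^i_*\nu_0$, and $\nu_0$ is the normalized restriction of $\nu$ to a $g^k$-invariant set of positive measure. On that set $\psi_*$ is a constant $c$. For bounded $\varphi$, Lemma \ref{l.L1} gives
\[
\int(\varphi\circ g^{kn})\psi\,d\nu_0=\int\varphi\,\cP^{kn}\psi\,d\nu_0=c\int\varphi\,d\nu_0+O\big(\theta^{kn/4}\|\varphi\|_\infty\|\psi\|_\alpha\big).
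\]
Taking $\varphi=1$ shows that $c=\int\psi\,d\nu_0$. Since $\alpha$ can be taken arbitrarily small, all H\"older exponents are covered.
\end{proof}

\section{Central Limit Theorem}\label{s.clt}

We follow Gordin's method \cite{Go69}. It relies on the central limit theorem for stationary ergodic reversed martingale differences: if $\xi\in L^2(\nu)$ is real and $\cP\xi=0$, then $S_n\xi/\sqrt n$ converges in law to the centered normal distribution of variance $\|\xi\|_2^2$.

\begin{proposition}\label{p.clt}
The $f$-invariant lift $\mu$ of an ergodic equilibrium state $\nu$ satisfies the central limit theorem.
\end{proposition}

\begin{proof}
Let $\varphi$ be real and H\"older on $\Lambda$, with mean zero. Let $\psi=\bar\varphi$ be given by Lemma \ref{l.reduction}, and take $\alpha$ so small that $\psi\in C^\alpha$. Then $\psi_1=\int\psi\,d\nu=0$ almost everywhere. By Lemma \ref{l.L1}, $r_n=\cP^nr_0$ decays exponentially in $L^2(\nu)$. So
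\[
v=\operatorname{Re}\Big(\sum_{\zeta\ne1}\frac{\psi_\zeta}{1-\zeta}+\sum_{n\ge0}r_n\Big)\in L^2(\nu)
\]
solves $v-\cP v=\psi$. The function $\xi=v-(\cP v)\circ g$ satisfies $\cP\xi=0$ and $\psi=\xi+(\cP v)\circ g-\cP v$. Therefore $\varphi=\xi\circ\Pi+u\circ f-u$ for some $u\in L^2(\mu)$.

The Birkhoff sums of $u\circ f-u$ are bounded in $L^2$, while $\|S_n\xi\|_2^2=n\|\xi\|_2^2$. This gives $\sigma_\varphi=\|\xi\|_2$ and the convergence in law. If $\sigma_\varphi=0$, then $\xi=0$ and $\varphi$ is a coboundary. The converse is clear.
\end{proof}

\section{Uniqueness of the Equilibrium State}\label{s.unique}

\begin{lemma}\label{l.unique}
Suppose that, for every $k\ge1$, each nonempty closed set $X'$ with $g^{-k}X'\subset X'$ has full measure for all ergodic equilibrium states. Then the equilibrium state is unique, and $k=1$ in Proposition \ref{p.decay}.
\end{lemma}

\begin{proof}
If $\nu$ has index $j$, then $\nu(X_{j-1})=0$, so $X_{j-1}$ is empty. Hence all ergodic equilibrium states have the same index, namely the least $j$ with $X_j\ne\emptyset$. Moreover $\rho>0$ on the compact set $X=X_j$.

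Let $k$ and $\nu_0$ be as in Proposition \ref{p.decay}, and let $\psi\in C^\alpha$ be real. By \eqref{e.spectral}, the averages $\frac1n\sum_{i<n}\cP^{ki}\psi$ converge uniformly on $X$ to $v=\sum_{\zeta^k=1}\psi_\zeta$. So $v$ is real and continuous, and $\cP^kv=v$ on $X$. Now $\cP^kv(x)$ is an average of $v$ over $g^{-k}(x)$ with positive coefficients. Thus the sets where $v$ is maximal and where it is minimal are both admissible sets $X'$. They have full measure, so they meet, and $v$ is constant.

The constant equals both $\int\psi\,d\nu_0$ and $\int\psi\,d\nu$. So $\nu$ is ergodic for $g^k$, which forces $k=1$. Then $v=\psi_1$, and by \eqref{e.mean} the constant is the integral of $\psi$ for every ergodic equilibrium state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.C}]
Apply Propositions \ref{p.finite}, \ref{p.decay} and \ref{p.clt} to $\bar\phi$, and lift by Section \ref{s.reduction}. Suppose that $g$ is topologically exact. The complement of a set $X'$ as in Lemma \ref{l.unique} is open, different from $N$, and mapped into itself by $g^k$. So it is empty, and the lemma applies.
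\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
Put $\phi_+=\sup\phi$ and $\phi_-=\inf\phi$. The potential $\bar\phi$ satisfies $S_n\bar\phi\le n\phi_++C$, and its integral for any invariant probability lies in $[\phi_-,\phi_+]$. Let
\[
Z_*=\max_x\sum_{gy=x}L_1(y)^s .
\]
The maximum exists by upper semicontinuity. Each point has at least $p-q\ge1$ preimages outside $\Omega$, so $Z_*<qL^s+(p-q)\lambda_u^s$. By \eqref{e.main} and Lemma \ref{l.var},
\begin{equation}\label{e.gap}
\log Z_*+\phi_+<\log p+\phi_-\le A(\bar\phi).
\end{equation}

Let $\nu$ be ergodic. If it is expanding, Theorem \ref{t.D} gives $h_\nu(g)+\int\bar\phi\,d\nu\le A(\bar\phi)$. Otherwise $0\le\chi(\nu)\le\int\log L_1\,d\nu$. Since $s\ge d-1$, Theorem \ref{t.D} and \eqref{e.Fbound} then give
\[
h_\nu(g)+\int\bar\phi\,d\nu\le F(\nu)+s\int\log L_1\,d\nu+\phi_+\le\log Z_*+\phi_+<A(\bar\phi).
\]
Hence $P(\bar\phi)=A(\bar\phi)$, any measure attaining $A(\bar\phi)$ is an equilibrium state, and all ergodic equilibrium states are expanding. So Sections \ref{s.operator} to \ref{s.clt} apply to $\bar\phi$. It remains to check the hypothesis of Lemma \ref{l.unique}.

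Let $X'$ and $k$ be as in that lemma, let $\nu$ be an ergodic equilibrium state, and let $x\in V$. Join $x$ to $X'$ by a geodesic $\gamma:[0,1]\to N$ of speed at most $D=\diam N$. For $n$ a multiple of $k$ and $y\in g^{-n}(x)$, let $\gamma_y$ be the lift of $\gamma$ by $g^n$ that starts at $y$. It ends in $X'$, and its speed is at most $DL_n(\gamma_y(t))$ for almost every $t$. For each $t$, the points $\gamma_y(t)$ are the distinct preimages of $\gamma(t)$. As $s\ge1$, Jensen's inequality gives
\[
\sum_{g^ny=x}\dist(y,X')^s\le D^s\int_0^1\sum_{g^ny=x}L_n(\gamma_y(t))^s\,dt\le D^sZ_*^n .
\]
So the function $\psi=\dist(\cdot,X')^s$ satisfies
\[
\cP^n\psi(x)\le\frac{C}{\rho(x)}\,e^{n(\phi_+-A(\bar\phi))}Z_*^n ,
\]
which tends to zero by \eqref{e.gap}. By bounded convergence, $\int\psi\,d\nu=\int\cP^n\psi\,d\nu\to0$. Thus $\nu(X')=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.mme}]
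For $d\ge2$ take $\phi=0$ and $s=d-1$ above; the proof shows that $\htop(f)=A(0)=\log p$.

Let $d=1$, so that $N$ is a circle, of length $|N|$. We have $p\ge2$, since otherwise $\Omega=\emptyset$ and $g^{-1}$ would shorten $N$. By Theorem \ref{t.D}, $h_\nu(g)=F(\nu)$ for ergodic $\nu$. Hence $\htop(g)=\log p$, maximal entropy measures exist, and the ergodic ones have $\cP=p^{-1}\cL_0$. The $p^n$ lifts by $g^n$ of a shortest arc from $x$ to $x'$ are disjoint. By concavity of $t\mapsto t^\alpha$,
\[
|\cP^n\psi(x)-\cP^n\psi(x')|\le|\psi|_\alpha\,(|N|\,p^{-n})^\alpha .
\]
So $\cP^n\psi\to\int\psi\,d\nu$ uniformly and exponentially fast. This gives uniqueness and decay of correlations, and the proof of Proposition \ref{p.clt} applies with $\Sigma=\{1\}$.
\end{proof}

\section{Optimality of the Range}\label{s.optimal}

We now prove Theorem \ref{t.B}. By Example \ref{x.solenoid} and Section \ref{s.reduction}, it suffices to find $g$ and a potential on $\T^d$ with two equilibrium states. Put
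\[
Z(s)=\tau L^s+(1-\tau)\lambda_u^s,\qquad\kappa(s)=Z'(s)/Z(s).
\]
The function $\log Z$ is strictly convex and vanishes at $0$.

\subsection{A family of local diffeomorphisms}

\begin{proposition}\label{p.family}
Given $s>0$ and $\eps>0$, there are a $C^\infty$ family $(g_\sigma)_{\sigma\in[0,1]}$ of local diffeomorphisms of $\T^d$ of some degree $p$, and a continuous function $\ell>0$, with the following properties.
\begin{enumerate}
\item The map $g_0$ is linear and expanding. Each $g_\sigma$ satisfies {\rm(H1)} and {\rm(H2)} with $q=\tau p$, and $\|(Dg_\sigma)^{-1}\|<\ell$. For every $g_\sigma$-invariant $\nu$ and every $r\ge0$,
\begin{equation}\label{e.FZ}
F(\nu)+r\int\log\ell\,d\nu\le\log p+\log Z(r).
\end{equation}
\item There is a compact set $K$ with $g_1(K)\subset K$ such that
\begin{align*}
h_K:=\htop(g_1|_K)&\ge\log p+\log Z(s)-(s-d+1)\kappa(s)-\eps,\\
F_K:=\max_{\nu(K)=1}F(\nu)&\le\log p+\log Z(s)-s\kappa(s)+\eps,
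\end{align*}
where the maximum is over $g_1$-invariant probabilities.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose a small $\delta>0$ and then large integers $k$ and $m$, with $\tau k$ an integer. We write $o(1)$ for quantities that these choices make arbitrarily small.

\emph{The maps.} Let $I\subset\T$ be an open arc of length $\tau-\delta$, let $I_1\subset I$ be a closed arc of length $\tau-2\delta$, and let $I_0=\T\setminus I$. Put $a_0=\lambda_u-2\delta$ and $a_1=L-2\delta$. Take a smooth $a:\T\to[a_0,a_1]$ equal to $a_e$ on $I_e$, for $e=0,1$. Take a smooth $w:\T\to\R$ with $|w'|\le1$ everywhere and $|w'|=1$ at distance at least $\delta$ from $\{0,\frac12\}$. Define $\Phi_\sigma(u)=z$ by
\[
z_i=u_{i+1}+\sigma a(u_1)w(ku_i)\quad(1\le i<d),\qquad z_d=u_1 .
\]
These equations can be solved successively for $u_1,\dots,u_d$, so $\Phi_\sigma$ is a diffeomorphism of $\T^d$. Let $g_\sigma(z)=k\,\Phi_\sigma^{-1}(z)$. Then $p=k^d$, and $g_0$ is linear and expanding.

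The preimages of $x$ are the points $z=\Phi_\sigma(u)$ with $u=(x+j)/k$, $j\in\Z^d$. For them $w(ku_i)=w(x_i)$. Consequently
\begin{equation}\label{e.derivative}
Dg_\sigma(z)^{-1}=\sigma a(z_d)\diag\big(w'(x_1),\dots,w'(x_{d-1}),0\big)+O(1/k),
\end{equation}
with a constant independent of $k$ and $\sigma$. Put $\ell(z)=a(z_d)+\delta$ and $\Omega=\{z_d\in I\}$. For large $k$ we get $\|(Dg_\sigma)^{-1}\|<\ell$, and so (H1) holds.

The set $\Phi_\sigma^{-1}(\Omega)=I\times\T^{d-1}$ is covered by at most $((\tau-\delta)k+1)(k+1)^{d-1}\le\tau p$ open cubes of side $1/k$. The map $g_\sigma$ is injective on the image of each cube by $\Phi_\sigma$, which gives (H2). Finally, $\ell\le L$ everywhere and $\ell\le\lambda_u$ outside $\Omega$, so \eqref{e.FZ} follows from \eqref{e.Fbound}. This proves (1).

\emph{Good preimages.} From now on $g=g_1$. Let $H\subset\T$ be the set of points at distance at least $2\delta$ from $\{0,\frac12\}$. Put $G_e=H^{d-1}\times I_e$ and $G=G_0\cup G_1$. Among the preimages of a given $x$, the coordinate $z_d$ runs over a coset of $\frac1k\Z$. For fixed $z_d$, the other coordinates run independently over such cosets. So every point has at least $(1-o(1))\tau_ep$ preimages in $G_e$, where $\tau_1=\tau$ and $\tau_0=1-\tau$.

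Write vectors as $v=(v',v_d)$, and let $\cC=\{|v_d|\le|v'|\}$. Suppose $z\in G_e$ and $x=g(z)\in G$. By \eqref{e.derivative}, throughout $B(x,\delta)$ the branch sending $x$ to $z$ has derivative $a_e\diag(\pm1,\dots,\pm1,0)+O(1/k)$, with constant signs. For large $k$ this has two consequences.
\begin{itemize}
\item[(i)] $Dg(z)^{-1}$ preserves $\cC$, and multiplies $|v'|$ by at least $a_e-\delta$ for $v\in\cC$.
\item[(ii)] If $\bar x\in B(x,\delta)$ and $\bar x-x\in\cC$, the preimage $\bar z$ of $\bar x$ by this branch satisfies $\bar z-z\in\cC$.
\end{itemize}

\emph{Growth of area.} Let $t=\tau L^s/Z(s)$. Direct computation gives
\begin{equation}\label{e.t}
\begin{gathered}
t\log L+(1-t)\log\lambda_u=\kappa(s),\\
t\log\frac\tau t+(1-t)\log\frac{1-\tau}{1-t}=\log Z(s)-s\kappa(s).
\end{gathered}
\end{equation}
Let $n$ be a multiple of $m$, and let $m_1=\lceil tm\rceil$. Call a word $(e_0,\dots,e_{n-1})\in\{0,1\}^n$ \emph{admissible} if each of its $n/m$ consecutive blocks of length $m$ has exactly $m_1$ ones. Fix $c\in I_0$ and let $D_0=H^{d-1}\times\{c\}\subset G$. Let $D_n$ be the set of $z\in g^{-n}(D_0)$ such that $g^jz\in G_{e_j}$ for $0\le j<n$, for some admissible word.

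The set $D_n$ lies in a smooth hypersurface. We measure it by the horizontal area $|dz_1\wedge\dots\wedge dz_{d-1}|$. By (i), its tangent spaces lie in $\cC$, and each backward step into $G_e$ multiplies horizontal area by at least $(a_e-\delta)^{d-1}$. Summing over the branches, the horizontal area of $D_n$ is at least
\[
(1-8\delta)^{d-1}\Big[\binom m{m_1}b_1^{m_1}b_0^{m-m_1}\Big]^{n/m},\qquad b_e=(1-o(1))\,\tau_ep\,(a_e-\delta)^{d-1}.
\]
By Stirling's formula and \eqref{e.t}, this grows with exponential rate
\[
h_*=\log p+\log Z(s)-s\kappa(s)+(d-1)\kappa(s)+o(1).
\]

\emph{From area to entropy.} Take $\eta<\delta/2$ so small that two $2\eta$-close points with $2\eta$-close images belong to the same inverse branch. Consider two points of $D_n$ in a common ball $B_{n+1}(\cdot,\eta)$. At time $n$ their difference is horizontal. By (ii), at time $0$ it lies in $\cC$. So the projection to the first $d-1$ coordinates is injective on the part of $D_n$ in that ball, and this part has horizontal area at most $1$. Thus a maximal $(n+1,\eta)$-separated set $T_n\subset D_n$ has at least $ce^{nh_*}$ points, for some $c>0$ independent of $n$.

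Average the Dirac masses along the first $n+1$ points of the orbits of $T_n$, and let $\nu_*$ be a limit point of these averages. By Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wa82}, $\nu_*$ is invariant and $h_{\nu_*}(g)\ge h_*$.

Let $K$ be the set of points whose forward orbit stays in $G$ and visits $G_1$ at least $tl-2m$ times in every time interval of length $l$, for all $l$. It is compact and forward invariant. For fixed $l$, the condition on the first $l$ iterates is closed, and it holds at $g^jz$ whenever $z\in D_n$ and $0\le j\le n-l$. So $\nu_*(K)=1$ and $h_K\ge h_*$.

Finally, an invariant $\nu$ with $\nu(K)=1$ has $\nu(G_1)\ge t$. By \eqref{e.t}, $\int\log\ell\,d\nu\ge\kappa(s)-o(1)$. The bound on $F_K$ follows from \eqref{e.FZ} with $r=s$.
\end{proof}

\subsection{Two maximal entropy measures}

We use three known facts about a $C^\infty$ local diffeomorphism $g$ of a closed manifold.
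\begin{itemize}
\item[(a)] The map $\nu\mapsto h_\nu(g)$ is upper semicontinuous \cite{Ne89}. Applied to $(\vartheta,z)\mapsto(\vartheta,g_{\sin^2\pi\vartheta}(z))$ on $\T\times\T^d$, this shows that $h_\nu(g_\sigma)$ is jointly upper semicontinuous in $(\sigma,\nu)$.
\item[(b)] For ergodic $\nu$, the entropy is at most the sum of the positive Lyapunov exponents \cite{Ru78}. It is also at most $F(\nu)$ plus the sum of the moduli of the negative ones \cite{Liu03,LW18}. Exponents are counted with multiplicity.
\item[(c)] If $\nu$ is ergodic with positive entropy and no zero exponent, then $g$ has horseshoes with entropy arbitrarily close to $h_\nu(g)$ or larger. This is Katok's theorem \cite{Ka80}, proved for non-invertible maps in \cite{Ya15}. Hyperbolic sets persist at the level of inverse limits \cite{Ru89}, so $\liminf\htop(g')\ge h_\nu(g)$ as $g'\to g$ in the $C^1$ topology.
\end{itemize}

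\begin{proof}[Proof of Theorem \ref{t.B} when $Z(d-1)>1$]
Decreasing $L$ only strengthens (H1). Take it slightly above the value for which $Z(d-1)=1$. By strict convexity we may then assume $Z(d-\frac32)<1<Z(d-1)$, and so $Z<1$ on $(0,d-\frac32]$. Apply Proposition \ref{p.family} with $s=d-1$ and $\eps<\log Z(d-1)$. The set
\[
U=\{\sigma\in[0,1]:\htop(g_\sigma)>\log p\}
\]
contains $1$ and does not contain $0$.

Let $\nu$ be ergodic for $g_\sigma$ with entropy larger than $\log p$, and let $j$ be the number of its negative exponents. Each has modulus at most $\int\log\ell\,d\nu$. By (b) and \eqref{e.FZ}, $h_\nu(g_\sigma)\le\log p+\log Z(j)$. Hence $j\ge d-1$, and in particular $\int\log\ell\,d\nu>0$. By (b) there is also a positive exponent, so no exponent is zero. By (c), $U$ is open in $[0,1]$.

Therefore $\sigma_0=\inf U$ is not in $U$. Take $\sigma_n\in U$ tending to $\sigma_0$, and ergodic measures $\nu_n$ of $g_{\sigma_n}$ with entropy larger than $\log p$. A limit point $\nu'$ is $g_{\sigma_0}$-invariant and satisfies $\int\log\ell\,d\nu'\ge0$. By (a), its entropy is at least $\log p$.

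By Lemma \ref{l.var}, $g_{\sigma_0}$ also has an invariant measure $\nu''$ with $F(\nu'')=\log p$, hence with entropy at least $\log p$. By \eqref{e.FZ} with $r=\frac12$, it satisfies $\int\log\ell\,d\nu''<0$. Since $\htop(g_{\sigma_0})\le\log p$, the measures $\nu'$ and $\nu''$ are distinct maximal entropy measures.
\end{proof}

\subsection{Two equilibrium states}

\begin{proof}[Proof of Theorem \ref{t.B} when $Z(d-1)\le1$]
In this case $\omega>0$. Since $L>1$, the minimum of $Z$ on $[d-1,\infty)$ is attained, depends continuously on $L$, and exceeds $e^{-\omega}$. Decreasing $L$ slightly, we may assume in addition that $Z(d-1)<1$. There is $s\ge d-1$ with
\[
\kappa(s)>0,\qquad\log Z(s)-(s-d+1)\kappa(s)>-\omega .
\]
Indeed, take $s=d-1$ if $\kappa(d-1)>0$, and otherwise take $s$ slightly larger than the zero of $\kappa$. For small $\eps$, Proposition \ref{p.family} gives $g=g_1$ and $K$ with
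\begin{equation}\label{e.K}
h_K>\max\{F_K,\ \log p-\omega\}.
\end{equation}

Let $\psi_n=\min\{1,n\dist(\cdot,K)\}$. For $c\in[0,\omega]$ put $P_n(c)=P(-c\psi_n)$ and $A_n(c)=A(-c\psi_n)$. These functions are continuous in $c$, and
\[
P_n(c)\ge A_n(c)\ge\log p-c,\qquad P_n(c)\ge h_K .
\]
By Corollary \ref{c.mme}, $P_n(0)=A_n(0)=\log p$.

Suppose that, along a subsequence, $c_n\to c$ and invariant measures $\nu_n$ converge to $\nu$. Put $\gamma=\nu(K)$ and write $\nu=\gamma\nu^K+(1-\gamma)\nu^o$, with $\nu^K$ and $\nu^o$ invariant probabilities carried by $K$ and by its complement. These are mutually singular and invariant, so $F(\nu)=\gamma F(\nu^K)+(1-\gamma)F(\nu^o)$. The functions $\psi_n$ increase to the indicator of $\T^d\setminus K$, and $F$ is upper semicontinuous. Therefore
\begin{equation}\label{e.limit}
\limsup_n\Big(F(\nu_n)-c_n\int\psi_n\,d\nu_n\Big)\le\gamma F_K+(1-\gamma)\big(F(\nu^o)-c\big).
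\end{equation}

With $c_n=\omega$, inequalities \eqref{e.K} and \eqref{e.limit} give $A_n(\omega)<h_K\le P_n(\omega)$ for large $n$. For such $n$ define
\[
c_n=\inf\{c\in[0,\omega]:P_n(c)>A_n(c)\}.
\]
Then $P_n(c_n)=A_n(c_n)$. So a measure $\nu_n$ attaining $A_n(c_n)$ is an equilibrium state of $-c_n\psi_n$.

If $P_n(c)>A_n(c)$, an ergodic equilibrium state of $-c\psi_n$, which exists by (a), has entropy larger than its folding entropy. By Theorem \ref{t.D} it has $\chi>0$, so the integral of $\log\ell$ is positive. Let $c\downarrow c_n$ through such values. By (a), we obtain an equilibrium state $\nu_n'$ of $-c_n\psi_n$ with $\int\log\ell\,d\nu_n'\ge0$.

It remains to show that $\int\log\ell\,d\nu_n<0$ for some $n$. Pass to a subsequence along which $c_n\to c$ and $\nu_n\to\nu$. Since $A_n(c_n)=P_n(c_n)$, the left side of \eqref{e.limit} is at least $\max\{h_K,\log p-c\}$. As $F_K<h_K$ and $F\le\log p$, this forces $\gamma=0$ and $F(\nu)=\log p$. By \eqref{e.FZ} with $r=d-1$, we get $\int\log\ell\,d\nu<0$. So $\nu_n\ne\nu_n'$ for large $n$ in the subsequence. The Lipschitz potential $-c_n\psi_n$ has oscillation at most $\omega$ and two equilibrium states.
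\end{proof}

\begin{thebibliography}{BBCS24}

\bibitem[ABV00]{ABV00} J.~F. Alves, C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, \emph{Invent. Math.} 140 (2000).

\bibitem[ACS22]{ACS22} M. Andersson, P. Carrasco and R. Saghin, Non-uniformly hyperbolic endomorphisms, preprint, 2022.

\bibitem[ASR19]{ASR19} S.~M. Afonso, J. Siqueira and V. Ramos, Equilibrium states for non-uniformly hyperbolic systems: statistical properties and analyticity, arXiv:1908.00066.

\bibitem[BBCS24]{BBCS24} C. Bocker, R. Bortolotti, A. Castro and S. Santana, Regularity, linear response formula and differentiability of the free energy for non-uniformly expanding local homeomorphisms, arXiv:2410.12038.

\bibitem[BC25]{BC25} T. Bomfim and V. Carneiro, Density of spectral gap property for positively expansive dynamics and smooth potentials, with applications to the phase transition problem, arXiv:2505.23934.

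\bibitem[BCS25]{BCS25} J. Buzzi, S. Crovisier and O. Sarig, Strong positive recurrence and exponential mixing for diffeomorphisms, preprint, 2025.

\bibitem[BK83]{BK83} M. Brin and A. Katok, On local entropy, in \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem[BL26]{BL26} R.~A. Bilbao and R. Lucena, Limit theorems and quantitative statistical stability for the equilibrium states of piecewise partially hyperbolic maps, arXiv:2602.04098.

\bibitem[Bow71]{Bow71} R. Bowen, Entropy for group endomorphisms and homogeneous spaces, \emph{Trans. Amer. Math. Soc.} 153 (1971).

\bibitem[CL97]{CL97} J. Campbell and Y. Latushkin, Sharp estimates in Ruelle theorems for matrix transfer operators, \emph{Comm. Math. Phys.} 185 (1997).

\bibitem[CN17]{CN17} A. Castro and T. Nascimento, Statistical properties of the maximal entropy measure for partially hyperbolic attractors, \emph{Ergodic Theory Dynam. Systems} 37 (2017); arXiv:1610.01274.

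\bibitem[CV13]{CV13} A. Castro and P. Varandas, Equilibrium states for non-uniformly expanding maps: decay of correlations and strong stability, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013).

\bibitem[DL26]{DL26} A. Delplanque and H. Li, Strong positive recurrence for strongly entropy expanding maps, arXiv:2610.29814.

\bibitem[Go69]{Go69} M.~I. Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.} 10 (1969).

\bibitem[He93]{He93} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, \emph{Proc. Amer. Math. Soc.} 118 (1993).

\bibitem[Ka80]{Ka80} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980).

\bibitem[Kl18]{Kl18} B. Kloeckner, Extensions with shrinking fibers, arXiv:1812.08437.

\bibitem[Liu03]{Liu03} P.-D. Liu, Ruelle inequality relating entropy, folding entropy and negative Lyapunov exponents, \emph{Comm. Math. Phys.} 240 (2003).

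\bibitem[LS91]{LS91} Y. Latushkin and A. Stepin, Weighted translation operators and linear extensions of dynamical systems, \emph{Russian Math. Surveys} 46 (1991).

\bibitem[LW18]{LW18} G. Liao and S. Wang, Ruelle inequality of folding type for $C^{1+\alpha}$ maps, \emph{Math. Z.} 290 (2018).

\bibitem[Ne89]{Ne89} S. Newhouse, Continuity properties of entropy, \emph{Ann. of Math.} 129 (1989).

\bibitem[OV08]{OV08} K. Oliveira and M. Viana, Thermodynamical formalism for robust classes of potentials and non-uniformly hyperbolic maps, \emph{Ergodic Theory Dynam. Systems} 28 (2008).

\bibitem[PV22]{PV22} V. Pinheiro and P. Varandas, Thermodynamic formalism for expanding measures, arXiv:2202.05019.

\bibitem[RRTU12]{RRTU12} F. Rodriguez Hertz, M.~A. Rodriguez Hertz, A. Tahzibi and R. Ures, Maximizing measures for partially hyperbolic systems with compact center leaves, \emph{Ergodic Theory Dynam. Systems} 32 (2012).

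\bibitem[Ru78]{Ru78} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978).

\bibitem[Ru89]{Ru89} D. Ruelle, \emph{Elements of Differentiable Dynamics and Bifurcation Theory}, Academic Press, 1989.

\bibitem[Ru96]{Ru96} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, \emph{J. Stat. Phys.} 85 (1996).

\bibitem[RV17]{RV17} V. Ramos and M. Viana, Equilibrium states for hyperbolic potentials, \emph{Nonlinearity} 30 (2017).

\bibitem[VV10]{VV10} P. Varandas and M. Viana, Existence, uniqueness and stability of equilibrium states for non-uniformly expanding maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010).

\bibitem[Wa82]{Wa82} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem[Ya15]{Ya15} Y. Yang, Horseshoes for $C^{1+\alpha}$ mappings with hyperbolic measures, \emph{Discrete Contin. Dyn. Syst.} 35 (2015); arXiv:1411.6949.

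\end{thebibliography}

\end{document}
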